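\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Order}{\mathcal{O}}
\newcommand{\op}[1]{\mbox{\it #1}}
\newcommand{\fwd}{\op{fwd}}
\newcommand{\bwd}{\op{bwd}}
\newcommand{\rank}{\op{rank}}
\newcommand{\select}{\op{select}}
\newcommand{\summary}{\op{summary}}
\newcommand{\mincount}{\op{mincount}}
\newcommand{\minselect}{\op{minselect}}
\newcommand{\findopen}{\op{findopen}}
\newcommand{\findclose}{\op{findclose}}
\newcommand{\parent}{\op{parent}}
\newcommand{\LA}{\op{level\_ancestor}}
\newcommand{\nxt}{\op{next}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\Pat}{P\u{a}tra\c{s}cu}

\title{An Elementary Construction of \\ Fully-Functional Static Succinct Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

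\begin{document}
\maketitle

\begin{abstract}
Navarro and Sadakane showed that an ordinal tree with $n$ nodes can be stored
in $2n+\Order(n/\log^c n)$ bits, for any constant $c$, so that a wide range of
queries take $\Order(c)$ time, and that the representation can be built in
$\Order(n)$ time and $\Order(n)$ bits. Their proof relies on succinct augmented
B-trees, compressed bitmaps, fusion trees, ladder decompositions and pioneer
parentheses. We prove the same theorem with none of these tools, using only
arrays of fixed-width entries and table lookup.

The proof has two ingredients. The first stores a block of $b=\polylog(n)$
parentheses, together with its range min-max tree, in exactly $b+1$ bits. The
second finds the next interval that contains a given value, in a sequence of
short intervals with no gaps between neighbors. It handles every search that
leaves a block, including those for level ancestors, for {\select}, and for the
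$q$-th child.
\end{abstract}

\section{Introduction}

An \emph{ordinal tree} is a rooted tree with a left-to-right order on the
children of each node. Stored with pointers, an $n$-node tree takes
$\Theta(n\log n)$ bits. There are only $\Theta(4^n/n^{3/2})$ such trees, so
about $2n$ bits suffice to identify one. A \emph{succinct} representation takes
$2n+o(n)$ bits and still answers queries quickly. The $o(n)$ term is called its
\emph{redundancy}.

Succinct trees go back to Jacobson~\cite{Jac89}. Munro and Raman~\cite{MR01}
navigated the sequence of balanced parentheses of a tree in constant time, and
later papers added operations one at a time, each with its own index. Navarro
and Sadakane~\cite{NS14} reduced all of these operations to a few primitives on
the \emph{range min-max tree}, and lowered the redundancy to
$\Order(n/\log^c n)$.

Their structure is simple if logarithmic query time is acceptable, but the full
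result needs much more. Blocks of polylogarithmic length are compressed with
\Pat's theorem on augmented B-trees (aB-trees)~\cite{Pat08}. Searches across
blocks become weighted level-ancestor queries on an auxiliary tree, which are
solved with ladders~\cite{BF04}, fusion trees~\cite{FW93} and \Pat's compressed
bitmaps. Range minima use a further structure, and the queries on children need
a case analysis of pioneer parentheses and more compressed bitmaps. Cordova and
Navarro~\cite{CN16} gave a simpler variant, at the price of
$\Order(\log\log n)$ time and $\Order(n/\log n)$ redundancy. We know of no
earlier simplification that retains the original bounds.

\subsection{Our contributions}

We give a short and self-contained proof of the main theorem of Navarro and
Sadakane, the one on static trees. Their dynamic structures are separate
results, which we do not treat.

\begin{theorem}[\cite{NS14}]\label{th:main}
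Let $c>0$ be a constant. On a word RAM with $\Theta(\log n)$-bit words, every
ordinal tree with $n$ nodes has a representation of $2n+\Order(n/\log^c n)$ bits
that answers each query of Table~\ref{tab:ops} in $\Order(c)$ time. Given the
balanced parentheses of the tree, the representation is built in $\Order(n)$
time with $\Order(n)$ bits of working space.
\end{theorem}

We keep the outline of the original proof: reduce the queries to a few
primitives, cut the sequence into blocks, and put a range min-max tree on each
block. The machinery listed above is replaced as follows. Citations serve only
to give credit, since we prove everything we use.

\paragraph{\em Inside a block.}
We borrow from \Pat's spill-over technique~\cite{Pat08} the idea that a node
stores part of its information and passes the rest to its parent. There, the
sizes of the two parts depend on the label of the node (see also the account
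in~\cite{LLYZ23}). This yields entropy bounds, but it requires combining and
decoding fields of variable length. We only need to match the raw length of the
block, and for that all nodes can use the \emph{same} sizes. Decoding becomes
one table lookup, and the space analysis becomes one recurrence
(Lemma~\ref{lem:code}).

\paragraph{\em Across blocks.}
All searches are instances of one problem on intervals (Lemma~\ref{lem:chain}).
We solve it approximately with the rounding step of Berkman and
Vishkin~\cite{BV94}, presented for the RAM by Ben-Amram~\cite{BA09} and
Saxena~\cite{Sax22}. Those authors finish with a table of $\Theta(b)$ entries
per block of length $b$, which is too large here. We instead fix the target one
digit at a time, much as in prefix routing~\cite{PRR99}, and observe that tables
are needed only at the two endpoints of each interval. Finding the $q$-th child
is another instance of the same problem, once the blocks are sorted by their
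minima. No compressed bitmaps remain, so entropy bounds are not needed anywhere.

\begin{table}[tp]
\caption{The queries of Theorem~\ref{th:main}. A node is the position $i$ of its
opening parenthesis, and $i'=\findclose(i)$. The last column gives the answer,
when there is one, in the notation of Section~\ref{sec:concepts}.}
\label{tab:ops}
\medskip
\centering\footnotesize
\begin{tabular}{lll}
operation & meaning & formula \\ \hline
$\op{inspect}(i)$ & $i$-th parenthesis & $P[i]$ \\
$\findclose(i)$ & match of an opening parenthesis & $\fwd(i,E[i]-1)$ \\
$\findopen(i)$ & match of a closing parenthesis & $\bwd(i-1,E[i])+1$ \\
$\op{enclose}(i)$, $\parent(i)$ & nearest enclosing pair, parent & $\LA(i,1)$ \\
$\rank_{(}(i)$ / $\rank_{)}(i)$ & opening / closing ones up to $i$ & $\rank_1(i)$ / $\rank_0(i)$ \\
$\select_{(}(q)$ / $\select_{)}(q)$ & $q$-th opening / closing one & $\select_1(q)$ / $\select_0(q)$ \\
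$\op{rmqi}(i,j)$ & first position of minimum excess & $\fwd(i,\min E[i,j])$ \\
$\op{RMQi}(i,j)$ & first position of maximum excess & $\fwd(i,\max E[i,j])$ \\ \hline
$\op{pre\_rank}(i)$ / $\op{post\_rank}(i)$ & preorder / postorder number & $\rank_1(i)$ / $\rank_0(i')$ \\
$\op{pre\_select}(q)$ / $\op{post\_select}(q)$ & node with that number & $\select_1(q)$ / $\findopen(\select_0(q))$ \\
$\op{isleaf}(i)$ & is $i$ a leaf? & $i'=i+1$ \\
$\op{isancestor}(i,j)$ & is $i$ an ancestor of $j$? & $i\le j\le i'$ \\
$\op{depth}(i)$ & depth ($1$ at the root) & $E[i]$ \\
$\op{first\_child}(i)$ / $\op{last\_child}(i)$ & first / last child & $i+1$ / $\findopen(i'-1)$, if $i'>i+1$ \\
$\op{next\_sibling}(i)$ & sibling to the right & $i'+1$, if $P[i'+1]=1$ \\
$\op{prev\_sibling}(i)$ & sibling to the left & $\findopen(i-1)$, if $P[i-1]=0$ \\
$\op{subtree\_size}(i)$ & nodes in the subtree & $(i'-i+1)/2$ \\
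$\LA(i,d)$ & ancestor $d$ levels up & $\bwd(i,E[i]-d-1)+1$ \\
$\op{level\_next}(i)$ & next node on the level & $\fwd(i',E[i])$ \\
$\op{level\_prev}(i)$ & previous node on the level & $\findopen(\bwd(i-1,E[i])+1)$ \\
$\op{level\_lmost}(d)$ & first node of depth $d$ & $\fwd(1,d)$ \\
$\op{level\_rmost}(d)$ & last node of depth $d$ & $\findopen(\bwd(2n,d)+1)$ \\
$\op{lca}(i,j)$, $i\le j$ & lowest common ancestor & $\LA(i,E[i]-\min E[i,j])$ \\
$\op{deepest\_node}(i)$ & first deepest descendant & $\op{RMQi}(i,i')$ \\
$\op{height}(i)$ & distance to that descendant & $\max E[i,i']-E[i]$ \\
$\op{degree}(i)$ & number of children & $\mincount(i,i'-1)-1$ \\
$\op{child}(i,q)$ & $q$-th child, $q\le\op{degree}(i)$ & $\minselect(i,i'-1,q)+1$ \\
$\op{child\_rank}(i)$ & number of earlier siblings & $\mincount(\parent(i),i-1)-1$ \\
$\op{in\_rank}(i)$ & least inorder number of $i$ & $\rank_{01}(\findclose(i+1)+1)$ \\
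$\op{in\_select}(q)$ & node with inorder number $q$ & $\parent(\select_{01}(q))$ \\
$\op{leaf\_rank}(i)$ & number of earlier leaves & $\rank_{10}(i)$ \\
$\op{leaf\_select}(q)$ & $q$-th leaf & $\select_{10}(q)-1$ \\
$\op{lmost\_leaf}(i)$ & first leaf of the subtree & $\op{leaf\_select}(\rank_{10}(i)+1)$ \\
$\op{rmost\_leaf}(i)$ & last leaf of the subtree & $\op{leaf\_select}(\rank_{10}(i'))$ \\ \hline
\end{tabular}
\end{table}

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the notation and parameters.
Section~\ref{sec:concepts} reduces the queries to five primitives.
Section~\ref{sec:small} solves the primitives within a block, and
Section~\ref{sec:large} extends them to the whole sequence and completes the
proof. Section~\ref{sec:concl} discusses the scope of the method.

\section{Preliminaries}\label{sec:prelim}

\subsection{Balanced parentheses}

Traverse the tree depth-first, writing $1$ (an opening parenthesis) on entering
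a node and $0$ (a closing one) on leaving it. This gives a string $P[1,2n]$, and
we name each node by the position of its $1$. For a bit string $X$ and a
pattern $p\in\{0,1,01,10\}$, let $\#_p(X)$ be the number of occurrences of $p$
in $X$. The \emph{excess} of $X$ is $e(X)=\#_1(X)-\#_0(X)$. We write
$\rank_p(i)=\#_p(P[1,i])$ and $E[i]=e(P[1,i])$, with $E[0]=0$. The array $E$ is
not stored. Adjacent entries of $E$ differ by $1$, so the values in any range
$E[i,j]$ form an interval. All intervals in this paper are intervals of
integers.

\subsection{Parameters and universal tables}

The RAM has the usual arithmetic and bitwise instructions, and logarithms are
binary. Rounding up, we take $c$ to be a positive integer, and set
\[
 k=\left\lfloor \tfrac12\sqrt{\log n}\right\rfloor,\qquad D=3c+6,\qquad
 b=k^D,\qquad \Lambda=4(2b+1)^7 .
\]
Then $k(k+1)\le\frac12\log n$, and $b$ and $\Lambda$ are polynomials in $k$.
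Once $n$ exceeds a constant depending on $c$, we have
\begin{equation}\label{eq:param}
 b\ge\log^{c+2}n,\qquad Dk\le\log n,\qquad 2b\Lambda\le 2^k .
\end{equation}
We assume (\ref{eq:param}), since for trees of bounded size all answers can be
stored explicitly.

A \emph{universal table} depends only on $n$ and $c$. We use a constant number
of them. Each is indexed by $\frac12\log n+\Order(\log b)$ bits, has entries of
$\Order(\log n)$ bits, and is computed in $\polylog(n)$ time per entry. Together
they take $\sqrt n\,\polylog(n)$ bits and construction time.

\section{Fundamental concepts}\label{sec:concepts}

This section follows Navarro and Sadakane~\cite{NS14}, with {\mincount} and
{\minselect} as in~\cite{CN16}. We first gather into one object the values kept
at a node of a range min-max tree.

\begin{definition}
For a nonempty bit string $X$, let $m(X)$ and $M(X)$ be the minimum and maximum
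excess of a nonempty prefix of $X$, and let $\nu(X)$ be the number of nonempty
prefixes of excess $m(X)$. The \emph{summary} $\sigma(X)$ consists of these
three numbers, the four counts $\#_p(X)$, and the first and last bits of $X$.
The empty string has a special summary.
\end{definition}

Strings of length between $1$ and $b$ have at most $\Lambda$ different
summaries, each of $\Order(\log b)$ bits. Moreover, $\sigma(XY)$ is computed
from $\sigma(X)$ and $\sigma(Y)$ in constant time. The counts $\#_p$ add up,
plus one if the last bit of $X$ and the first bit of $Y$ spell $p$. We have
\[
 m(XY)=\min\{m(X),\,e(X)+m(Y)\},\qquad M(XY)=\max\{M(X),\,e(X)+M(Y)\},
\]
and $\nu(XY)$ is $\nu(X)$, $\nu(Y)$ or their sum, according to whether the
first term, the second, or both attain the minimum.

Our five primitives are
\begin{eqnarray*}
\summary(i,j) &=& \sigma(P[i,j]),\\
\fwd(i,x) &=& \min\{j\ge i : E[j]=x\},\\
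\bwd(i,x) &=& \max\{j : 0\le j\le i,\ E[j]=x\},\\
\select_p(q) &=& \min\{j : \rank_p(j)\ge q\},\\
\minselect(i,j,q) &=& \mbox{the position of the $q$-th occurrence of $\min E[i,j]$ in $E[i,j]$.}
\end{eqnarray*}
A search with no answer reports failure. From $\Order(1)$ summaries we get
$P[i]$, $\rank_p(i)$, $E[i]$, the value $\min E[i,j]=E[i-1]+m(P[i,j])$ and
likewise the maximum, and the number $\mincount(i,j)=\nu(P[i,j])$ of
occurrences of the minimum.

\begin{lemma}\label{lem:reduce}
Each query of Table~\ref{tab:ops} reduces to $\Order(1)$ primitives.
\end{lemma}

\begin{proof}
We check the last column of the table. The value $E[j]$ counts the nodes $i$
with $i\le j<i'$. Hence the intervals $[i,i'-1]$, for the nodes $i$ of depth
$d$, are exactly the maximal intervals on which $E\ge d$. The excess is $d$ at
both ends of such an interval and $d-1$ just outside it. This gives the formulas
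for matching parentheses, ancestors and levels. (To continue in breadth-first
order past the end of a level, call \op{level\_lmost} or \op{level\_rmost} on
the adjacent level.) It also shows that nodes $i\le j$ have a common ancestor of
depth $d\ge1$ if and only if $d\le\min E[i,j]$, which gives \op{lca}.

The minimum of $E[i,i'-1]$ occurs exactly at $i$ and at the closing parentheses
of the children of $i$. Each of these positions but the last is followed by the
opening parenthesis of the next child. This gives \op{degree}, \op{child} and
\op{child\_rank}.

The leaves are the occurrences of $10$. A node receives the next inorder number
whenever the traversal passes from one of its children to the following one, and
these moments are the occurrences of $01$. This gives the last six rows. The
remaining rows restate definitions.
\end{proof}

\section{A simple data structure for polylogarithmic-size blocks}
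\label{sec:small}

Let $X$ be any string of $b=k^D$ bits. Consider the complete $k$-ary tree of
height $D$ whose leaves, at height $0$, are the bits of $X$. The summary of a
node is that of the substring below it. Storing these summaries next to $X$
would take too much space, so we recode $X$ in a way that exposes them.

\subsection{Encoding a block}

\begin{lemma}\label{lem:code}
With universal tables, one can store $X$ in $b+1$ bits, in $\Order(b)$ time,
and associate a $(k+1)$-bit \emph{tag} with every node, so that:
\begin{itemize}
\item[$(i)$] the height and the tag of a node determine its summary,
independently of $X$;
\item[$(ii)$] the tag of the root is stored explicitly, and given an internal
node and its tag, the $k$-tuple of the tags of its children is obtained in
constant time.
\end{itemize}
\end{lemma}

\begin{proof}
The tag of a node of height $0$ or $1$ is the substring below it. Let $H_h$ be
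the number of possible tags of height $h$, so $H_1=2^k$.

For $h\ge2$, consider all $H_{h-1}^k$ tuples of $k$ tags of height $h-1$. By
induction, each tag stands for the summary of a string of length $k^{h-1}$, so
each tuple determines the summary of a string of length $k^h$. Divide the tuples
into at most $\Lambda$ classes according to this summary. Cut each class into
\emph{groups} of $2^{k(k-1)}$ tuples, the last of which may be smaller, and
number all the groups consecutively from $0$. The tag of a node of height $h$ is
the number of the group that contains the tuple of its children's tags. Its
\emph{offset} is the index of that tuple within the group, written in $k(k-1)$
bits. A group lies within one class, so $(i)$ holds.

We now bound the number of tags. Each class has at most one incomplete group, so
$H_h\le H_{h-1}^k/2^{k(k-1)}+\Lambda$. Let $\delta=\Lambda/2^k$, and let $s_h$
be the number of nodes of height at least $2$ in a subtree of height $h$. Thus
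$s_1=0$ and $s_h=ks_{h-1}+1$. By induction,
\[
 \frac{H_h}{2^k}\;\le\;\left(\frac{H_{h-1}}{2^k}\right)^{k}+\delta
 \;\le\;(1+\delta)^{ks_{h-1}}+\delta\;\le\;(1+\delta)^{s_h}.
\]
Since $s_h\le b$, and $\delta b\le\frac12$ by (\ref{eq:param}), the right side
is below $2$. Hence a tag fits in $k+1$ bits, and a tuple fits in
$k(k+1)\le\frac12\log n$ bits.

We store only the tag of the root and, in level order, the offsets of the
$s_D=(k^{D-1}-1)/(k-1)$ nodes of height at least $2$. This takes
\[
 (k+1)+k(k-1)s_D\;=\;(k+1)+(b-k)\;=\;b+1
\]
bits. All offsets have the same width, so the offset of a node is located by
arithmetic.

One universal table maps a height and a tuple to the tag and offset, and another
inverts it. (At height $1$ the offset is empty.) Both are built height by
height, by sorting the at most $\sqrt n$ tuples by summary. The first encodes
$X$ bottom-up with one lookup per node, and the second gives $(ii)$.
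\end{proof}

\begin{example}
To illustrate the grouping only, let $k=2$ and pretend that a summary is just
the number of $1$s. At height $2$, the $16$ tuples form classes of sizes
$1,4,6,4,1$. Groups of size $4$ give $1+1+2+1+1=6$ tags, against the ideal
$2^k=4$. The surplus never exceeds the number of classes, which under
(\ref{eq:param}) is negligible next to $2^k$.
\end{example}

\subsection{Queries within a block}

The queries are the usual walks on a range min-max tree~\cite{NS14}, and one
procedure serves for all the searches. Write $e_j=e(X[1,j])$.

\begin{lemma}\label{lem:block}
From the encoding of Lemma~\ref{lem:code} and universal tables, each of the
following is computed, or found not to exist, in $\Order(D)$ time. All positions
are in $[1,b]$.
\begin{itemize}
\item[$(a)$] The summary $\sigma(X[i,j])$.
\item[$(b)$] The least $j\ge i$, or the greatest $j\le i$, with $e_j=x$.
\item[$(c)$] The least $j$ with $\#_p(X[1,j])\ge q$, for $0\le q\le b$.
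\item[$(d)$] The position of the $q$-th minimum of $e_i,\dots,e_l$, for
$1\le q\le\nu(X[i,l])$.
\end{itemize}
\end{lemma}

\begin{proof}
A \emph{run} is a sequence of consecutive children of one node. The range
$[i,j]$ is partitioned by the maximal non-root nodes that it contains. Their
parents lie on the paths from the root to leaves $i$ and $j$, and each parent
contributes one run, so there are at most $2D$ runs. We walk down both paths,
decoding the tuple of children's tags at each node. A universal table, indexed
by a height, a tuple and two child indices, gives the summary of each run.
Combining these from left to right solves $(a)$.

Each forward search asks for the least $j\ge i$ such that $Y=X[i,j]$ passes a
\emph{test}:
\begin{center}
\begin{tabular}{lll}
$(b)$ & $m(Y)\le d\le M(Y)$, & where $d=x-e_{i-1}$;\\
$(c)$ & $\#_p(Y)\ge q$, & where $i=1$;\\
$(d)$ & $m(Y)<d$, or else $m(Y)=d$ and $\nu(Y)\ge q$, & where $d=m(X[i,l])$.
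\end{tabular}
\end{center}
There is no answer if $|d|>b$, so a test is described by $\Order(\log b)$ bits.
Its outcome depends only on $\sigma(Y)$, and if $Y$ passes then so does every
extension of $Y$ to the right.

Scan the runs of $[i,b]$ from left to right, keeping the summary $\alpha$ of the
runs already skipped. Stop at the first run whose addition would pass the test,
and fail if there is none. A universal table, indexed by the height, the tuple,
the start of the run, $\alpha$ and the test, gives the first child in the run by
whose end the test is passed. This child contains the answer. Add the earlier
children of the run to $\alpha$. If the child is a leaf we are done. Otherwise
we decode its tuple and repeat the lookup on the run of all its children. There
are $\Order(D)$ steps, each of constant time.

The backward search in $(b)$ is the mirror image. It extends $Y=X[j,i]$ to the
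left and tests $m(Y)\le e(Y)+d\le M(Y)$, where $d=x-e_i$. This says that $x$
occurs among $e_j,\dots,e_i$.
\end{proof}

\section{A data structure for large trees}\label{sec:large}

Cut $P$ into $\tau=\lceil 2n/b\rceil$ \emph{blocks} of length $b$, and store
each by Lemma~\ref{lem:code}. The last block is padded with $1$s, and answers
beyond position $2n$ count as failures. We store the value of $E$ at every block
boundary, to convert between local and global excess, and a table of
$\lfloor\log z\rfloor$ for $1\le z\le\tau$. By (\ref{eq:param}), we can afford
$\Order(\log n)$ further words per block.

\subsection{Forward and backward searches}

The main task is to find the block that holds the answer to a search.

\begin{definition}
A \emph{chain} is a sequence $I_1,\dots,I_t$ of nonempty intervals, each of at
most $b$ integers, such that every $I_a\cup I_{a+1}$ is an interval. For a set
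$C$, let $\nxt(a,C)$ be the least $a'\ge a$ such that $I_{a'}$ meets $C$, or
$\infty$ if there is none.
\end{definition}

\begin{lemma}\label{lem:chain}
A chain of $t\le\tau$ intervals with $\Order(\log n)$-bit endpoints can be
preprocessed, in $\Order(\tau\log^2n)$ time and $\Order(\tau\log n)$ words, so
that $\nxt(a,\{x\})$ is found in $\Order(D)$ time.
\end{lemma}

\begin{proof}
For $0\le h\le D$, a \emph{cell} of level $h$ is an interval
$[zk^h,(z+1)k^h-1]$, and $z$ is its \emph{number}. Let $C_h(x)$ be the cell of
level $h$ that contains $x$. Then $C_D(x)\supset\dots\supset C_0(x)=\{x\}$. We
advance $a$ to the first interval that meets $C_D(x)$, then to the first that
meets $C_{D-1}(x)$, and so on. This never skips an interval containing $x$. If a
lookup returns $\infty$, so does the query.

\medskip\noindent\emph{Reaching $C_D(x)$.}
Let $g_a=\lfloor(\min I_a)/b\rfloor$. In a chain $|g_{a+1}-g_a|\le1$, and the
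only cells of level $D$ that $I_a$ can meet are those numbered $g_a$ and
$g_a+1$. For every $0\le\ell\le\log t$ and every multiple $u$ of $2^\ell$ in
$[1,t]$, we store $\nxt(u,C)$ for the cells $C$ of level $D$ whose number
differs from $g_u$ by less than $3\cdot2^\ell$. These are at most $6t$ entries
for each $\ell$.

Given a query, let $z=\lfloor x/b\rfloor$ and $\Delta=|z-g_a|$. Since
$|z-g_{a+s}|\ge\Delta-s$, the interval $I_{a+s}$ misses $C_D(x)$ whenever
$0\le s\le\Delta-2$. In particular the answer is $\infty$ if $\Delta>t$.
Otherwise let $\ell=\lfloor\log\max(\Delta,1)\rfloor$, and round $a$ up to a
multiple $u$ of $2^\ell$. The indices $a+s$ that are skipped have
$0\le s\le2^\ell-2$, so $\nxt(a,C_D(x))=\nxt(u,C_D(x))$. If $u>t$ this is
$\infty$. If not, it is a stored entry, because
$|z-g_u|\le\Delta+(u-a)<3\cdot2^\ell$.

\medskip\noindent\emph{From $C_h(x)$ to $C_{h-1}(x)$.}
For every $a$, each of the two endpoints $y$ of $I_a$, and every $1\le h\le D$,
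we store $\nxt(a,C)$ for the $k$ cells $C$ of level $h-1$ inside $C_h(y)$. These
are $2Dkt$ entries.

Suppose that the current interval $I_a$ meets $C_h(x)$. If $x\in I_a$, which
must be the case when $h=0$, we return $a$. Otherwise let $y$ be the endpoint of
$I_a$ nearer to $x$. It lies between $x$ and any point of $I_a\cap C_h(x)$, so
$C_h(y)=C_h(x)$. Therefore $\nxt(a,C_{h-1}(x))$ is a stored entry, and we move
there. The whole query reads at most $D+1$ of the stored entries.

\medskip\noindent\emph{Construction.}
Since $Dk\le\log n$, there are $\Order(\tau\log n)$ entries, all in directly
indexed arrays. To fill them, build a balanced binary tree over the chain in
which each node holds the union of the intervals below it, itself an interval.
To compute $\nxt(a,C)$, take the $\Order(\log n)$ maximal nodes inside $[a,t]$,
find the first whose union meets $C$, and descend from it, always to the first
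child whose union meets $C$. This takes $\Order(\log n)$ time per entry.
\end{proof}

\begin{example}
Let $k=10$, $D=3$ and $x=472$. The first stage finds the next interval that
meets $[0,999]$, say $[530,1200]$. A table of its endpoint $530$ gives the next
interval that meets $[400,499]$, say $[481,900]$. A table of the endpoint $481$
gives the next interval that meets $[470,479]$, say $[300,650]$. This one
contains $x$, so it is the answer.
\end{example}

To compute $\fwd(i,x)$, let $I_a$ be the set of values of $E$ in block $a$.
These sets form a chain, because adjacent entries of $E$ differ by $1$. We first
search the block $a$ that contains $i$, by Lemma~\ref{lem:block}$(b)$. If this
fails, the answer can only be in block $\nxt(a+1,\{x\})$, which we search from
its first position. We compute $\bwd(i,x)$ symmetrically, with the reversed
chain. If no block holds the answer and $x=0$, then $\bwd$ returns position $0$.

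\subsection{Other operations}

A range $[i,j]$ within one block is handled by Lemma~\ref{lem:block}. Any other
range splits into three \emph{parts}: a suffix of a block, zero or more whole
blocks, and a prefix of a block.

\paragraph{\em Summaries.}
Only the middle part needs a new structure. We use the standard table that
splits any range into two stored ones~\cite{AS87}, as Cordova and
Navarro~\cite{CN16} do for minima. Number the block boundaries $0,\dots,\tau$.
For every $0\le\ell\le\log\tau$, every boundary $u$ divisible by $2^\ell$, and
every boundary $v$ with $|u-v|<2^{\ell+1}$, store the summary of the string
between $u$ and $v$. These are $\Order(\tau\log n)$ summaries of $\Order(1)$
words. Each is computed in constant time by adding one block to an earlier one.
Given boundaries $a<a'$, let $\ell=\lfloor\log(a'-a)\rfloor$ and round $a$ up to
a multiple $u$ of $2^\ell$. Then $a\le u<a'$ and $a'-a<2^{\ell+1}$, so the
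summaries from $a$ to $u$ and from $u$ to $a'$ are both stored. Thus
$\summary(i,j)$ takes $\Order(D)$ time.

\paragraph{\em Selecting a pattern.}
Suppose that the blocks are listed in some order and have weights $w_a\in[0,b]$.
Store the total weight $S_a$ of the blocks listed before block $a$. The nonempty
intervals $[S_a+1,S_a+w_a]$, taken in list order, form a chain, and we keep with
each the number of its block. By Lemma~\ref{lem:chain}, the query
$\nxt(1,\{q\})$ finds the block with $S_a<q\le S_a+w_a$. We call this block the
\emph{owner} of $q$.

For $\select_p(q)$, list the blocks from left to right, and let $w_a$ count the
occurrences of $p$ that end in block $a$. The answer lies in the owner of $q$.
Let $l$ be the first position of that block. For $j\ge l$ we have
$\rank_p(j)=\#_p(P[l,j])+r$, where $r=\rank_p(l)-\#_p(P[l,l])$. So we finish by
applying Lemma~\ref{lem:block}$(c)$ to $q-r\in[0,b]$.

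\paragraph{\em Selecting a minimum.}
Now list the blocks \emph{by their minimum value of $E$}, breaking ties from
left to right. Let $w_a$ be the number of times block $a$ attains its own
minimum.

To compute $\minselect(i,j,q)$, let $x=\min E[i,j]$. The summaries of the three
parts tell how often $x$ occurs in each. We choose the part that holds the
$q$-th occurrence, and subtract from $q$ the occurrences in earlier parts. For
the first or last part, Lemma~\ref{lem:block}$(d)$ gives the answer.

For the middle part, use $\fwd$ to find its first block $a$ that contains the
value $x$. No value in this part is below $x$, so its blocks that contain $x$
are exactly its blocks with minimum $x$. These blocks are consecutive in our
list, starting at $a$, and appear there from left to right. Hence the answer
lies in the owner $a'$ of $S_a+q$. It is the $(S_a+q-S_{a'})$-th minimum of that
block, which Lemma~\ref{lem:block}$(d)$ finds.

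\subsection{The final result}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Each primitive makes $\Order(1)$ calls to Lemmas~\ref{lem:block}
and~\ref{lem:chain}. By Lemma~\ref{lem:reduce}, each query therefore takes
$\Order(D)=\Order(c)$ time.

The encoded blocks are packed one after another in $\tau(b+1)\le2n+b+\tau$ bits.
We also keep the table of summaries, $\Order(1)$ arrays of $\Order(\tau)$ words,
and seven chains: two for $\fwd$ and $\bwd$, four for $\select_p$, and one for
$\minselect$. These take $\Order(\tau\log^2n)$ bits, which is
$\Order(n/\log^cn)$ by (\ref{eq:param}). With the $\sqrt n\,\polylog(n)$ bits of
the universal tables, the total is $2n+\Order(n/\log^cn)$.

The construction starts with the universal tables. One pass over $P$ then
encodes the blocks and collects their summaries, intervals and weights, in
$\Order(n)$ time and with $\Order(b)$ words of scratch space. Sorting the blocks
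by their minima and building the remaining structures takes
$\Order(\tau\log^2n)=o(n)$ time and bits. The construction thus runs in
$\Order(n)$ time and $\Order(n)$ bits.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

The static theorem of Navarro and Sadakane follows from a fixed-width recoding
of each block and a single search lemma on intervals. Only
Lemma~\ref{lem:reduce} uses the fact that $P$ is balanced. The same construction
therefore stores any string of $N$ bits in $N+\Order(N/\log^cN)$ bits, and
answers {\rank}, {\select}, and range minimum and maximum queries on its excess
in $\Order(c)$ time. These bounds are known~\cite{Pat08,NS14}, and they now have
an elementary proof as well.

Lemma~\ref{lem:code} does not replace \Pat's theorem in general, because it does
not compress a block of low entropy. Our parameters were also chosen to keep the
proof short, and (\ref{eq:param}) holds only for very large $n$, so we make no
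claim about practical performance. Finally, changing one bit of a block alters
only the root tag and the offsets on one path, and moves no field. It would be
interesting to know whether this can simplify the dynamic structures of Li,
Liang, Yu and Zhou~\cite{LLYZ23} when entropy bounds are not required.

\end{document}
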